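\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.025in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\dv{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the bound on the smallest surjective prime of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genao, Mayle, and Rouse proved that an elliptic curve over $\Q$ without complex multiplication has surjective $\ell$-adic Galois representation for some prime $\ell\leq 7$, and for some $\ell\leq 5$ unless its $j$-invariant is one of six numbers. Their proof is a computer analysis of twenty-one cases. We give a proof that can be checked by hand from published results. It replaces their calculations on curves of genus greater than one by a $3$-adic valuation, three short descents, and the group law on three elliptic curves of rank zero.
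\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve and $\ell$ a prime. The Galois action on the Tate module $T_\ell(E)$ gives a representation
\[
\rho_{E,\ell^\infty}\colon \Gal(\overline{\Q}/\Q)\longrightarrow \GL_2(\Z_\ell),
\]
and $\ell$ is called \emph{surjective} for $E$ when this map is onto. If $E$ has complex multiplication (CM), no prime is surjective. Otherwise, by Serre's open image theorem \cite{Serre72}, all but finitely many are. Serre's uniformity question asks for an absolute bound on the largest exception. Genao, Mayle, and Rouse found the optimal absolute bound for the smallest surjective prime.

\begin{theorem}[Genao--Mayle--Rouse \cite{GMR}]\label{T:main}
Every non-CM elliptic curve $E/\Q$ has a surjective prime $\ell\leq 7$. Its smallest surjective prime equals $7$ if and only if $j(E)\in\mathcal J_1\cup\mathcal J_2$, where
\begin{align*}
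\mathcal J_1&=\{-2^{-1}\cdot 5^2,\ -2^{-3}\cdot 5^2\cdot 241^3,\ -2^{-5}\cdot 5\cdot 29^3,\ 2^{-15}\cdot 5\cdot 211^3\},\\
\mathcal J_2&=\{2^4\cdot 3^3,\ -2^4\cdot 3^2\cdot 13^3\}.
\end{align*}
\end{theorem}

The proof in \cite{GMR} runs through twenty-one cases, each a fiber product of modular curves. It uses Magma to construct models, test local solubility, determine ranks of genus $2$ Jacobians, and find an elliptic quotient of a plane quartic. It also quotes two ``curious'' coincidences between the rational points of modular curves of positive rank \cite{DG,Chiloyan,DLR}. The pairwise fiber products of small genus, including the elliptic curves used below, had been studied by Daniels and Gonz\'alez-Jim\'enez \cite{DG}. More recently, Mayle and Rouse \cite{MR} determined by computer the rational points on all but ten of the modular curves of level at most $70$ that map to an elliptic curve of rank zero.

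The purpose of this note is to give a simpler proof of Theorem \ref{T:main}. We keep from \cite{GMR} the division into cases by the $3$-adic image. Like \cite{GMR}, we take from the literature the list of maximal $\ell$-adic images and the rational points of $X_{\rm ns}^+(20)$. Our other Diophantine inputs are classical: the rational points of $X_0(15)$, three entries of Cremona's tables, and a theorem of Euler and Legendre. They are stated in Section \ref{S:Preliminaries}. Some of these results were established by machine, but the deduction of Theorem \ref{T:main} from them needs no computer, and no equation for a curve of genus greater than one.

The main device is to regard a rational point with Cartan normalizer structure at $5$ as a pair of conjugate points on an elliptic curve that has to be considered anyway. The sum of the pair is a torsion point, and this forces complex multiplication. Passing to a Mordell--Weil group of rank zero in this way is an old idea: compare Mazur \cite{Mazur}, Kamienny \cite{Kamienny} for conjugate points, and Momose \cite{Momose}, Darmon--Merel \cite{DM}, and Lemos \cite{Lemos} for Cartan normalizers. In addition, one valuation, refining an observation of Elkies \cite[\S3]{Elkies}, replaces all seven local solubility computations of \cite{GMR}, and the two curious coincidences are proved directly, from Minkowski's bound and from the class number of $\Q(\sqrt{-15})$. The proof is assembled in Section \ref{S:Proof}.

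\section{Preliminaries}\label{S:Preliminaries}

Throughout, $E/\Q$ is a non-CM elliptic curve with $j$-invariant $j$, and $v_p$ is the $p$-adic valuation. In particular, $j$ is none of the CM invariants
\begin{equation}\label{E:CM}
0,\quad 12^3,\quad -15^3,\quad 20^3,\quad -32^3,\quad 2\cdot 30^3,\quad 66^3,\quad -96^3,\quad -3\cdot 160^3.
\end{equation}
The $j$-maps of $X_0(2)$, $X_0(3)$, $X_0(5)$, and $X_{S_4}(5)$ are
\begin{gather*}
J_2(h)=\frac{(h+16)^3}{h},\qquad J_3(h)=\frac{(h+27)(h+3)^3}{h}=1728+\frac{(h^2+18h-27)^2}{h},\\
J_5(k)=\frac{(k^2+10k+5)^3}{k}=1728+\frac{(k^2+22k+125)(k^2+4k-1)^2}{k},\\
g(t)=t^3(t^2+5t+40)=1728+(t-3)(t^2+4t+24)^2 .
\end{gather*}
The Fricke involutions of $X_0(2)$ and $X_0(3)$, which replace a curve by an isogenous one, are $h\mapsto 2^{12}/h$ and $h\mapsto 3^6/h$; see \cite{Maier}.

A prime $\ell\in\{2,3,5\}$ is nonsurjective for $E$ if and only if one of the conditions ($\ell$a), ($\ell$b), ($\ell$c) in Table \ref{T:Conditions} holds. This is the classification of maximal images; see \cite{SZ}, and also \cite{DD,Elkies,Zywina}.

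\renewcommand{\arraystretch}{1.25}
\begin{table}[h]
\begin{tabular}{|lll|}
\hline
 & Modular curve & Condition\\ \hline
(2a) & $X_0(2)$ & $j=J_2(h)$\\
(2b) & four curves of index $2$ & $j-1728$ is $\pm1$ or $\pm2$ times a square\\
(2c) & $X_{\rm ns}^+(4)$ & $j=4u^3(8-u)$\\ \hline
(3a) & $X_0(3)$ & $j=J_3(h)$\\
(3b) & Elkies's curve of level $9$ & $j=3^7(x^2-1)^3A(x)^3B(x)/C(x)^9$\\
(3c) & $X_{\rm ns}^+(3)$ & $j$ is a cube\\ \hline
(5a) & $X_0(5)$ & $j=J_5(k)$\\
(5b) & $X_{S_4}(5)$ & $j=g(t)$\\
(5c) & $X_{\rm ns}^+(5)$ & the mod $5$ image normalizes a nonsplit Cartan subgroup\\ \hline
\end{tabular}
\medskip
\caption{Conditions for nonsurjectivity. The parameters lie in $\mathbb P^1(\Q)$, and $A=x^6+3x^5+6x^4+x^3-3x^2+12x+16$, $B=2x^3+3x^2-3x-5$, $C=x^3-3x-1$.}\label{T:Conditions}
\end{table}

We use four published facts about rational points.
\begin{enumerate}[(F1)]
\item If $E$ has a rational cyclic $15$-isogeny, then $j\in\mathcal J_1$, and all four values occur \cite{Antwerp}.
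\item Every rational point of $X_{\rm ns}^+(20)$ is CM \cite[p.~2760]{Baran}, \cite{DG}. Thus (2c) and (5c) cannot both hold.
\item The curves $y^2+xy+y=x^3+x^2+22x-9$, $y^2+y=x^3+x^2+2x+4$, and $y^2=x^3+13x+34$, labeled \texttt{50b2}, \texttt{75c1}, and \texttt{80a4} in \cite{Cremona}, have cyclic Mordell--Weil groups of orders $5$, $5$, and $4$.
\item (Euler, Legendre; see \cite[Ch.~XXI]{Dickson}.) If $x^3+y^3=2^iz^3$ with $x,y,z\in\Q^\times$ and $i\in\Z$, then $x=y$.
\end{enumerate}

The fiber products of $X_{S_4}(5)$ with $X_0(2)$ and with $X_0(3)$ belong to a single family.

\begin{example}\label{Ex:Tate}
Consider the Tate normal form
\[
\mathcal C_b\colon\ y^2+(1-b)xy-by=x^3-bx^2,
\]
with origin $O$ and points $P=(0,0)$, $2P=(b,b^2)$, $3P=(b,0)$, $4P=-P=(0,b)$. The function $f=(x+1)y-x^2$ has norm $-x^5$ to $\Q(x)$, and
\begin{equation}\label{E:values}
f(2P)=b^3,\qquad f(3P)=-b^2,\qquad f(4P)=b.
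\end{equation}
Hence $\dv f=5(P)-5(O)$. It follows that $f(Q)f(P-Q)$ is independent of $Q$, and taking $Q=3P$ gives
\begin{equation}\label{E:Fricke}
f(Q)f(P-Q)=b^4.
\end{equation}
For $p=2,3$, choose $b$ and functions $h,t$ on $\mathcal C_b$ as follows:
\[
\begin{array}{llll}
p=2\colon\quad & b=8, & h=f, & t=x-4+(y-8)/x;\\
p=3\colon & b=-1/3,\quad & h=243f,\quad & t=27y-9x+(3y+1)/x.
\end{array}
\]
Then $J_p(h)=g(t)$. Indeed, reducing by the equation of $\mathcal C_b$ gives
\[
\begin{array}{llll}
p=2\colon\quad & tz=h+16, & z^3=h(t^2+5t+40), & \text{for } z=y-2x;\\
p=3\colon & z^2=h(t-3),\quad & z(t^2+4t+24)=h^2+18h-27,\quad & \text{for } z=81x^2-108y.
\end{array}
\]
Since $h$ and $t$ have coprime degrees $5$ and $p+1$, they generate the function field, so $\mathcal C_b$ is the smooth model of the plane curve $J_p(h)=g(t)$. The two curves $\mathcal C_b$ are \texttt{50b2} and \texttt{75c1}. By (F3), $\mathcal C_b(\Q)=\langle P\rangle$ in both cases.
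\end{example}

The following lemma handles four fiber products at once.

\begin{lemma}\label{L:quintic}
Let $p\in\{2,3\}$. If $j=J_p(h)$ with $h\in\Q^\times$, and {\rm(5b)} or {\rm(5c)} holds, then $p=3$ and $j\in\mathcal J_2$.
\end{lemma}

\begin{proof}
We first note that $j=g(t)$ for some $t$ of degree at most $2$ over $\Q$. Under (5b) this is clear. For (5c), identify $\PGL_2(\F_5)$ with $S_5$, so that $X_{S_4}(5)$ corresponds to the stabilizer of a letter. The normalizer of a nonsplit Cartan subgroup has projective image of order $12$. This group is intransitive on the five letters, so it has an orbit of size at most $2$. Thus $E$ gives a point of $X_{S_4}(5)$ over a field of degree at most $2$.

As $j\neq0,1728$, we have $g'(t)=5t^2(t^2+4t+24)\neq0$. So $(h,t)$ is a smooth point of the plane curve, and it comes from a point $Q\neq O,P$ of $\mathcal C_b$ defined over $\Q(t)$. If $Q$ is rational, then \eqref{E:values} gives $h\in\{512,-64,8\}$ for $p=2$ and $h\in\{-9,-27,-81\}$ for $p=3$. The resulting invariants are $66^3$, $12^3$, $0$, and the two elements $J_3(-9)$, $J_3(-81)$ of $\mathcal J_2$.

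Otherwise let $Q'\neq Q$ be the conjugate of $Q$. Then $f(Q)=f(Q')$ and $Q+Q'\in\langle P\rangle$. By \eqref{E:Fricke}, replacing $Q$ with $P-Q$ applies the Fricke involution to $h$, so $J_p(h)$ remains non-CM. It changes $Q+Q'$ into $2P-(Q+Q')$. We may therefore assume that $Q+Q'$ is $O$, $P$, or $-P$.
\begin{itemize}
\item If $Q+Q'=O$, the two points have the same $x$ and different $y$. Then $f(Q)=f(Q')$ forces $x=-1$ and $f(Q)=-1$. So $J_p(h)$ is $-15^3$ or $-3\cdot160^3$.
\item If $Q+Q'=P$, then $f(Q)=\pm b^2$ by \eqref{E:Fricke}. So $J_p(h)$ is $20^3$, $12^3$, $2\cdot 30^3$, or $0$.
\item If $Q+Q'=-P$, the two points lie on a rational line through $P$. It is not vertical, as $Q$ is irrational, so it has the form $y=\lambda x$. Their $x$-coordinates are distinct with sum $\lambda^2+(1-b)\lambda+b$, and $f=(\lambda-1)x^2+\lambda x$ on the line. Hence
\[
0=(\lambda-1)\bigl(\lambda^2+(1-b)\lambda+b\bigr)+\lambda=\lambda^3-b(\lambda-1)^2 .
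\]
For $b=-1/3$ this cubic has no rational root. For $b=8$ its only rational root is $\lambda=2$. Then $x^2+2x+16=0$, so $h=-16$ and $J_2(h)=0$.
\end{itemize}
Each of these invariants appears in \eqref{E:CM}, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:Proof}

Assume that $2$, $3$, and $5$ are all nonsurjective for $E$. We show that $j\in\mathcal J_1\cup\mathcal J_2$ by taking the three conditions at $3$ in turn, and then we examine these six invariants.

\medskip
\noindent\emph{First case: {\rm(3a)} holds.} Under (5a), $E$ has a cyclic $15$-isogeny, so $j\in\mathcal J_1$ by (F1). Under (5b) or (5c), Lemma \ref{L:quintic} gives $j\in\mathcal J_2$.

\medskip
\noindent\emph{Second case: {\rm(3b)} holds.} Write $v=v_3$. We claim that
\begin{equation}\label{E:val}
v(j)\geq7\qquad\text{and}\qquad 3\nmid v(j).
\end{equation}
If $x=\infty$ or $v(x)<0$, then $v(j)=7$. If $x\equiv0,-1\pmod 3$, then $B$ and $C$ are units, so $v(j)\in 7+3\Z_{\geq0}$. If $x\equiv1\pmod3$, then $A\equiv0$ and $B\equiv C\equiv-3\pmod 9$, so $v(j)\in 8+3\Z_{\geq0}$. This proves \eqref{E:val}.

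Both $J_2$ and $J_5$ have the form $M(h)^3/h$, with $M\in\Z[h]$ monic and $3\nmid M(0)$. Such a value has positive valuation only when $h$ is a unit, and the valuation is then divisible by $3$. This excludes (2a) and (5a). Since $v(j-1728)=3$ is odd, (2b) is excluded. Finally, $4(t^2+5t+40)=(2t+5)^2+135$ has valuation at most $3$ for every $t\in\Q$. So $v(g(t))\geq7$ forces $v(t)>0$, and then $v(g(t))=3v(t)$. This excludes (5b). Hence (2c) and (5c) both hold, contradicting (F2).

\medskip
\noindent\emph{Third case: {\rm(3c)} holds.} We use three lemmas.

\begin{lemma}\label{L:cubic}
If $j$ is a cube, then {\rm(2b)} implies {\rm(2a)}.
\end{lemma}

\begin{proof}
Write $j=\gamma^3$ and consider Weber's cubic $F(S)=S^3-\gamma S+16$, of discriminant $4(j-1728)$. A rational root $S$ gives $j=J_2(S^3)$. So suppose that $F$ is irreducible and defines a cubic field $K$.

We claim that, for every prime $p$, the polynomial $F$ has a root in an unramified extension of $\Q_p$. If $3v_p(\gamma)<2v_p(16)$, the Newton polygon gives a root in $\Q_p$. Otherwise $\gamma\in\Z_p$, and Hensel's lemma applies unless $F$ has a triple root modulo $p$. That leaves two possibilities.
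\begin{itemize}
\item $p=2$ and $v_2(\gamma)\geq3$. Then $(j-1728)/64\equiv5\pmod 8$, contrary to (2b).
\item $p=3$ and $\gamma=12+e$ with $v_3(e)\geq1$. If $v_3(e)$ is $1$ or $2$, then $j-1728=e(e^2+36e+432)$ has valuation $3$ or $5$, contrary to (2b). So $v_3(e)\geq3$. The polynomial $F(2+3V)/27=V^3+2V^2-eV/9-2e/27$ is then integral with no triple root modulo $3$, and Hensel's lemma applies to it.
\end{itemize}

Thus no prime is totally ramified in $K$. The discriminant $d_K$ of a cubic field equals that of $\Q(\sqrt{d_K})$ times the square of an integer divisible only by totally ramified primes \cite{Hasse}. So (2b) gives $|d_K|\leq8$, whereas Minkowski's bound gives $|d_K|>12$.
\end{proof}

\begin{lemma}\label{L:ten}
If $j$ is a cube, then {\rm(2a)} and {\rm(5a)} cannot both hold.
\end{lemma}

\begin{proof}
Otherwise $E$ gives a rational point of $X_0(10)$. The classical parametrization of this curve \cite{Maier} yields $j=J_5\bigl(r(r+5)^2/(r+4)\bigr)$ for some rational $r\neq0,-4,-5$. So $R=r/((r+4)(r+5))$ is a cube, and for all $p$,
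\[
v_p(r)\equiv v_p(r+4)+v_p(r+5)\pmod 3.
\]
If these three valuations are equal, or if at most one is nonzero, all are divisible by $3$. There are only two other possibilities. First, $v_2(r)$ and $v_2(r+4)$ may both be positive, with $v_2(r+5)=0$. Second, $v_5(r)$ and $v_5(r+5)$ may both be positive. Then one of them equals $1$, so both are $1$ modulo $3$.

Put $e=5$ if the second possibility occurs and $e=1$ otherwise. Then $(r+5)/e=\beta^3$ with $\beta\in\Q^\times$, and $\beta^3-1$, which is $r/5$ or $r+4$ respectively, is a power of $2$ times a nonzero cube. By (F4), $\beta=-1$. So $r$ is $-10$ or $-6$, and $R$ is $-1/3$ or $-3$. Neither is a cube.
\end{proof}

\begin{lemma}\label{L:four}
If $j$ is a cube and {\rm(2c)} holds, then neither {\rm(5a)} nor {\rm(5b)} holds.
\end{lemma}

\begin{proof}
Write $j=4u^3(8-u)$ with $u\in\Q^\times$. We first attach a point of an elliptic curve to each $k\in\overline{\Q}$ with $J_5(k)=j$. Put
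\[
z=(k^2+10k+5)/u,\qquad w=k-z+1,\qquad q=z^2+2z-4 .
\]
The equation $J_5(k)=4u^3(8-u)$ gives $z^4-32kz+4k(k^2+10k+5)=0$, which can be rewritten as
\[
q^2+12qw+(12z+28)w^2+4w^3=0 .
\]
If $w=0$, then $0=q=k^2+4k-1$ and $j=1728$. So $w\neq0$, and we may set $x=1-q/w$ and $y=2z-3x+5$. The last display becomes $-4w=x^2-14x+41+12z$. Substituting this into $q=(1-x)w$ and $k=w+z-1$, we find that $(x,y)$ lies on
\[
\mathcal C\colon\ y^2=x^3-6x^2+25x,\qquad\text{with}\qquad k=-y-\tfrac14(x^2-2x+25).
\]
This curve is \texttt{80a4}, so by (F3) its rational points are $O$, $P=(5,-10)$, $2P=(0,0)$, and $3P=(5,10)$. As a function on $\mathcal C$, $k$ has norm $(x-5)^4/16$ and values $k(2P)=-25/4$, $k(3P)=-20$. As in Example \ref{Ex:Tate}, it follows that
\begin{equation}\label{E:k}
\dv k=4(P)-4(O)\qquad\text{and}\qquad k(Q)\,k(P-Q)=125 .
\end{equation}

Under (5a) we may take $k\in\Q^\times$, so $k$ is $-25/4$ or $-20$. But $k$ is a cube because $J_5(k)$ is, a contradiction.

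Now assume (5b), so that $j=g(t)$ and $t^2+5t+40$ is a cube. Let $\sigma=(-5+\sqrt{-15})/2$ and $\theta=3\sigma+5$. Then $t^2+5t+40=(t-\theta)(t-\bar\theta)$, and $\theta-\bar\theta=3\sqrt{-15}$ is divisible only by ramified primes of $\Q(\sqrt{-15})$. At each prime of this field, therefore, either the two factors have equal valuation or one is a unit. So $t-\theta$ generates the cube of a fractional ideal. The class number is $2$ and the units are $\pm1$, so $t-\theta$ is a cube. Its cube root is irrational and can be written $c(s-\sigma)$ with $c,s\in\Q$. We have
\[
(s-\sigma)^3=(s+5)(s^2-5)-N\theta,\qquad\text{where } N=s^2+5s+5 .
\]
Comparing coefficients gives $N=c^{-3}$ and $t=(s+5)(s^2-5)/N$. Taking norms then gives
\begin{equation}\label{E:split}
j=\frac{H^3}{N^5},\qquad\text{where } H=(s+5)(s^2-5)(s^2+5s+10).
\end{equation}
If $v_5(s)>0$, then $v_5(N)=1$, which is impossible for a cube. So $v_5(s)\leq0$, and $v_5(N)=2v_5(s)$ is even.

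Formula \eqref{E:split} is the $j$-map of $X_{\rm sp}^+(5)$, and we pass to the associated pair of $5$-isogenies (compare \cite{BC}). Let $r,r'$ be the roots of $r^2-sr+5$. Substituting $s=r+5/r$ gives $r^6+10r^3N+5N^2=rH$, so $J_5(r^3/N)=j$, and likewise for $r'$. We obtain points $Q,Q'\neq O,P$ of $\mathcal C$, both rational or conjugate, with
\begin{equation}\label{E:norm}
k(Q)\,k(Q')=125/N^2 .
\end{equation}
Write $Q+Q'=nP$. The rational divisor $D=(Q)+(Q')-2(2P)-n\bigl((3P)-(2P)\bigr)$ is the divisor of some $\varphi\in\Q(\mathcal C)$. By Weil reciprocity and \eqref{E:k},
\[
\frac{16}{5N^2}\Bigl(\frac{5}{16}\Bigr)^{n}=k(D)=\Bigl(\frac{\varphi(P)}{\varphi(O)}\Bigr)^4 .
\]
Since $v_5(N)$ is even, $5$-adic valuations give $n\equiv1\pmod4$. Thus $Q'=P-Q$, and \eqref{E:k} and \eqref{E:norm} give $N=\pm1$. So $s\in\{-1,-2,-3,-4\}$, and $j\in\{-96^3,12^3,-32^3,66^3\}$ by \eqref{E:split}. These are CM invariants, a contradiction.
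\end{proof}

We can now finish the third case. By Lemma \ref{L:cubic}, either (2a) or (2c) holds. Under (2a), Lemma \ref{L:ten} excludes (5a), and Lemma \ref{L:quintic} excludes (5b) and (5c). Under (2c), Lemma \ref{L:four} excludes (5a) and (5b), and (F2) excludes (5c). So this case does not occur.

\medskip
\noindent\emph{The six invariants.} A non-CM curve with a cyclic $15$-isogeny has four quotients by subgroups of the kernel. They have distinct $j$-invariants, and each has a cyclic $15$-isogeny, so by (F1) they account for all of $\mathcal J_1$. The elements $J_3(-9)$ and $J_3(-81)$ of $\mathcal J_2$ are exchanged by the Fricke involution. Hence, up to quadratic twist and an isogeny of degree dividing $15$, a curve with $j\in\mathcal J_1\cup\mathcal J_2$ is one of the two curves in Table \ref{T:Traces}.

\begin{table}[h]
\begin{tabular}{|llll|}
\hline
Curve & $j$-invariant & First trace & Second trace\\ \hline
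$y^2+xy+y=x^3-x-2$ & $-25/2$ & $a_3=1$ & $a_{17}=-3$\\
$y^2=x^3+9x+18$ & $432$ & $a_5=3$ & $a_{13}=5$\\ \hline
\end{tabular}
\medskip
\caption{Traces of Frobenius, obtained by counting points.}\label{T:Traces}
\end{table}

By \cite[Proposition 19]{Serre72}, a subgroup of $\GL_2(\F_7)$ contains $\SL_2(\F_7)$ if it has elements of each of the following kinds, where $a\neq0$ is the trace and $d$ the determinant:
\begin{enumerate}[(i)]
\item $a^2-4d$ is a nonzero square;
\item $a^2-4d$ is a nonsquare;
\item $m=a^2/d$ satisfies $m\notin\{0,1,2,4\}$ and $m^2-3m+1\neq0$.
\end{enumerate}
These conditions are unaffected by quadratic twists and by isogenies of degree prime to $7$. In the two rows of Table \ref{T:Traces}, the first trace gives $a^2-4d=3$, with $m=5$ and $m=6$ respectively. The second gives $a^2-4d=4$ and $1$ respectively. Since the determinant is surjective, so is the mod $7$ representation, and hence so is the $7$-adic representation \cite[IV, \S3.4]{SerreBook}.

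Finally, all six invariants satisfy (3a). Those in $\mathcal J_1$ satisfy (5a), and those in $\mathcal J_2=\{g(2),g(-13)\}$ satisfy (5b). The invariants $-25/2=1728-2(59/2)^2$ and $432=1728-36^2$ satisfy (2b), and isogenies of odd degree preserve the $2$-adic representation. So $2$, $3$, and $5$ are nonsurjective for all six.

We have shown that the smallest surjective prime is $7$ when $j\in\mathcal J_1\cup\mathcal J_2$, and is at most $5$ otherwise. This proves Theorem \ref{T:main}.\qed

\end{document}
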